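# Regular Rotating Bumblebee Black Holes and Their Lensing Observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact rotating black holes of Bumblebee gravity whose metric and vector field are both analytic in the exterior, on the rotation axis and across the future event horizon. The vacuum value of the field may be spacelike, null or timelike. The rotating spacelike solutions reported so far are singular on the axis, and the Newman–Janis metric used in lensing studies does not solve the equations of their sector. Our solutions are built from a non-separable Hamilton–Jacobi function on the Kerr background, given by elliptic functions. We find the exact condition for this function to be free of caustics. It can be met for every Kerr spin $|a|\le M$ when the Lorentz-violating parameter satisfies $0<\ell<3$, and for every $\ell>0$ when $|a|\le0.9M$. For $|a|<M$ and small $\ell$ of either sign, we also obtain solutions whose event horizon is an explicitly located analytic surface. With rotation, these horizons are not Killing horizons. We derive the equatorial strong deflection coefficients exactly, together with the image positions, the time delay and the weak deflection angle. With rotation, the deflection law determines $\ell$ uniquely. The equatorial shadow width responds to Lorentz violation only at second order in the spin.

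## I. Introduction

Light that passes close to a black hole samples the strongest gravitational fields open to observation. Darwin [1] found that the bending angle diverges logarithmically at the photon sphere, and Virbhadra and Ellis [2] studied the resulting relativistic images. Bozza and collaborators [3–5] expressed the positions and time delays of these images through a few coefficients of the metric. The Event Horizon Telescope (EHT) images of M87* and Sgr A* [6] have made such quantities a practical test of modified gravity, provided that a rotating solution of the theory is available.

Bumblebee gravity breaks Lorentz symmetry spontaneously through a vector field of fixed norm [7]. Casana et al. [8] found its static black hole with a spacelike field, governed by a parameter $\ell$. Kumar, Islam and Ghosh [9] applied a modified Newman–Janis algorithm to that solution. They computed the lensing observables of the resulting metric and compared them with EHT and Einstein ring data. However, Araújo Filho [10] showed that the Ricci tensor of this metric is invertible off the equator when $a\ell\ne0$. It therefore cannot solve the field equations in the sector to which the static solution belongs.

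Exact rotating solutions in that sector were obtained by Poulis and Soares [11] and by Ovcharenko [12], who deform the Kerr metric with a separable solution of the Hamilton–Jacobi equation. Their observational signatures were studied in Ref. [13]. Guo and Fan [14] then showed that the stationary spacelike family has a curvature singularity along the axis. They also proved that an invariant field of nonzero constant norm cannot be smooth at the poles of a bifurcation surface. They left open whether a regular rotating solution exists, noting that their theorem does not cover one-sided future horizons. The stealth solution of Ref. [15] has the Kerr metric, and so gives no new lensing.

In this work we construct regular rotating solutions with a future horizon and compute their lensing. We give the field a component along the time direction, as was done for static holes in Refs. [16, 17], and we abandon separability.

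Several ingredients come from earlier work. The generating map is that of Refs. [11, 12]. The use of a Hamilton–Jacobi function that is regular on the horizon goes back to Charmousis et al. [18]. It underlies the disformal Kerr metric [19, 20], which is a separable timelike limit of our family. In the null case, our function is that of the quasi-spherical light cones of Pretorius and Israel [21]. What is new is the regular solution with a spacelike field, the sharp caustic criterion, the explicit analytic horizons and the lensing of these spacetimes.

Section II contains the construction and the proofs of regularity. Section III treats strong lensing, Section IV treats weak lensing, and Section V summarises the results and their limits. We set $G=c=1$.

## II. Rotating black hole in Bumblebee gravity

The action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{R+\xi B^\mu B^\nu R_{\mu\nu}}{16\pi}-\frac14B_{\mu\nu}B^{\mu\nu}-V(B^\mu B_\mu)\right],
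\tag{1}
$$

where $B_{\mu\nu}=2\nabla_{[\mu}B_{\nu]}$. The potential satisfies $V=V'=0$ at $B^\mu B_\mu=X$, and we put $\ell=\xi X>-1$. As in Refs. [8, 11–14], we work in the sector $B_{\mu\nu}=0$, $B^\mu B_\mu=X$. There the field equations reduce to [12]

$$
B^\mu R_{\mu\nu}=0,\qquad R_{\mu\nu}=\xi\nabla_\alpha(B^\alpha K_{\mu\nu}),\qquad K_{\mu\nu}\equiv\nabla_\mu B_\nu .
\tag{2}
$$

Let $\hat g$ be Ricci flat, and let $\rho$ satisfy $\hat g^{-1}(d\rho,d\rho)=\sigma$ with $\sigma$ constant. Let $\lambda$ have the sign of $\xi$, with $\lambda\sigma=\ell$. Then Eq. (2) is solved by [11, 12]

$$
g=\hat g+\lambda\,d\rho^2,\qquad B=\sqrt{\lambda(1+\ell)/\xi}\;d\rho .
\tag{3}
$$

We verify this in a way that includes $\sigma=0$. With $U=\hat g^{-1}d\rho$,

$$
g^{-1}=\hat g^{-1}-\mu\,U\otimes U,\qquad \mu=\frac{\lambda}{1+\ell},\qquad \det g=(1+\ell)\det\hat g .
\tag{4}
$$

Thus $g$ is Lorentzian and $B^\mu B_\mu=X$. The tensor $K_{\mu\nu}$ is symmetric and $B^\mu K_{\mu\nu}=0$. The two connections differ by $\hat\Gamma^\alpha_{\mu\nu}-\Gamma^\alpha_{\mu\nu}=-\xi B^\alpha K_{\mu\nu}$, whose trace and quadratic contributions to the Ricci tensor vanish. Hence $\hat R_{\mu\nu}=R_{\mu\nu}-\xi\nabla_\alpha(B^\alpha K_{\mu\nu})$, which gives the second equation in (2). Contracting it with $B^\mu$ gives the first.

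The field is spacelike, null or timelike according as $\sigma$ is positive, zero or negative.

### A. The Bumblebee field on the Kerr background

We take for $\hat g$ the Kerr metric with $M>0$ and $|a|\le M$, in ingoing coordinates:

$$
\hat g=-\Big(1-\frac{2Mr}{\Sigma}\Big)dv^2+2\,dv\,dr-2a\sin^2\!\theta\,dr\,d\phi-\frac{4Mar\sin^2\!\theta}{\Sigma}dv\,d\phi+\Sigma\,d\theta^2+\frac{\mathbb A\sin^2\!\theta}{\Sigma}d\phi^2 .
\tag{5}
$$

Here $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$, while

$$
\mathbb A=(r^2+a^2)^2-a^2\Delta\sin^2\theta=\Delta\Sigma+2Mr(r^2+a^2).
\tag{6}
$$

We set $\rho=v+w(r,\theta)$ and $p=\partial_\theta w$. The norm condition becomes

$$
\Delta(\partial_rw)^2+2(r^2+a^2)\partial_rw+p^2+a^2\sin^2\theta=\sigma\Sigma .
\tag{7}
$$

For $\sigma>-1$, define

$$
\omega=|a|\sqrt{1+\sigma},\qquad h=p^2+\omega^2\sin^2\theta,\qquad P_0^2=(r^2+a^2)(r^2+a^2+\sigma\Delta),\qquad P=\sqrt{P_0^2-\Delta h}.
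\tag{8}
$$

The root of Eq. (7) that is regular at $\Delta=0$ is

$$
\partial_rw=\frac{\sigma(r^2+a^2)-h}{P+r^2+a^2}.
\tag{9}
$$

For this root, $\Sigma U^r=P$ and $\Sigma U^\theta=p$.

A separable solution has constant $h$. Smoothness at the poles forces $h=0$, and then $p^2=-\omega^2\sin^2\theta$. So for $a\ne0$ a regular separable solution exists only in the limiting timelike case $\sigma=-1$ of Refs. [18–20]. We must let $h$ vary from one characteristic to another.

Let $w_0(r)$ solve Eq. (9) with $h=0$. Put $w=w_0+\bar w$ and $x=1/r$. Then

$$
\partial_x\bar w=\frac{h}{x^2(P+P_0)} .
\tag{10}
$$

The right side is analytic in $(x,h)$ at $x=0$, and $h$ is an analytic function on the cotangent bundle of the sphere, poles included. Equation (10) is therefore a regular Hamilton–Jacobi equation on $S^2$, with $x$ ranging over a compact interval. Its characteristics conserve $h$ and obey

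$$
\frac{d\theta}{dr}=\frac pP,\qquad \frac{dp}{dr}=-\frac{\omega^2\sin\theta\cos\theta}{P}.
\tag{11}
$$

We impose $\bar w=0$ at $x=0$, so that the field is radial at infinity. Label each characteristic by its polar angle $\vartheta$ at infinity, and put $k=\sin\vartheta$. Then $h=\omega^2k^2$, and Eq. (11) describes a pendulum released from rest. In terms of Jacobi functions of modulus $k$,

$$
\sin\theta=k\,\mathrm{cd}\,\tau,\qquad \cos\theta=\cos\vartheta\,\mathrm{nd}\,\tau,\qquad p=\omega k\cos\vartheta\,\mathrm{sd}\,\tau,
\tag{12}
$$

$$
\tau(r,k)=\omega\int_r^\infty\frac{dr'}{\sqrt{P_0^2-\omega^2k^2\Delta}} .
\tag{13}
$$

Equations (9), (12) and (13) give $dw$, and hence $g$ and $B$. By the method of characteristics, $w$ is analytic as long as $P>0$ and $\vartheta\mapsto\theta$ defines a diffeomorphism of the sphere. It is even under reflection in the equator.

### B. Absence of caustics

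We now show that these two conditions hold on all of $r\ge r_+$ if and only if

$$
\tau_0\equiv\tau(r_+,0)<\frac\pi2 .
\tag{14}
$$

For $r\ge r_+$ we have $0\le\Delta<r^2+a^2$ and $r\ge|a|$. Therefore

$$
\frac{\omega^2\Delta}{P_0^2}=\frac{a^2}{r^2+a^2}\cdot\frac{(1+\sigma)\Delta}{r^2+a^2+\sigma\Delta}\le\frac12 .
\tag{15}
$$

It follows that $P^2\ge(1-k^2/2)P_0^2>0$. Differentiating Eq. (13) gives

$$
\partial_k\tau=\omega\int_r^\infty\frac{k\,\omega^2\Delta}{P^3}\,dr'\le\frac{k}{2-k^2}\,\tau .
\tag{16}
$$

Fix $r\ge r_+$. For $0\le k<1$, write $\sin\theta=k\cos\chi$, where $\chi(k)$ is defined by

$$
\Phi(\chi,k)\equiv\int_0^\chi\frac{dy}{\sqrt{1-k^2\cos^2y}}=\tau(r,k).
$$

Direct differentiation yields

$$
\partial_k\Phi-\frac{k}{2-k^2}\Phi=\frac{k}{2-k^2}\int_0^\chi\frac{\cos2y\,dy}{(1-k^2\cos^2y)^{3/2}} .
\tag{17}
$$

On $[0,\pi/2]$, the weight $(1-k^2\cos^2y)^{-3/2}$ is positive and non-increasing, and the primitive $\frac12\sin2y$ is non-negative. Integration by parts shows that the right side of Eq. (17) is non-negative for $\chi\le\pi/2$. Together with Eq. (16), this gives

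$$
\frac{d\chi}{dk}=\frac{\partial_k\tau-\partial_k\Phi}{\partial_\chi\Phi}\le0\qquad\text{whenever }\chi\le\frac\pi2 .
$$

If Eq. (14) holds, then $\chi(0)=\tau(r,0)\le\tau_0<\pi/2$. Hence $\chi(k)\le\tau_0$ for all $k<1$, and

$$
\frac{\partial\theta}{\partial\vartheta}=\mathrm{dn}\,\tau\left(\cos\chi-k\sin\chi\,\frac{d\chi}{dk}\right)\ge\mathrm{dn}\,\tau\,\cos\tau_0>0 .
\tag{18}
$$

This bound extends by continuity to the equator, where $\mathrm{dn}\,\tau=\operatorname{sech}\tau>0$. At the poles, the differential of the map is $\cos\tau(r,0)$ times the identity. The map is thus a local diffeomorphism of $S^2$, and so a diffeomorphism. Since this is an open condition, $w$ is analytic on $r\ge r_0$ for some $r_0<r_+$.

Conversely, any smooth solution of Eq. (9) with $p\to0$ uniformly at infinity has the characteristics (12). Near the axis they give $\theta\simeq\vartheta\cos\tau$ and $p\simeq\omega\vartheta\sin\tau$, so $\partial_\theta^2w=\omega\tan\tau(r,0)$ there. This diverges at some $r\ge r_+$ if $\tau_0\ge\pi/2$.

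To evaluate the criterion for $a\neq0$, substitute $r=|a|\cot(y/2)$:

$$
\tau_0=\frac12\int_0^{y_0}\left(1-\frac{\sigma}{1+\sigma}\frac{\sin y}{\sin y_0}\right)^{-1/2}dy,\qquad y_0=\arcsin\frac{|a|}{M}.
\tag{19}
$$

Two bounds follow.

- For $-1<\sigma\le3$, the integrand is less than 2 when $y<y_0$. Hence $\tau_0<y_0\le\pi/2$ for every $|a|\le M$.
- Concavity of the sine gives $1-\sin y/\sin y_0\ge(y_0-y)\cot y_0$. Hence $\tau_0^2\le y_0\tan y_0$ for every $\sigma$. For $|a|\le0.9M$, this is less than $2.32<\pi^2/4$.

### C. The black hole region

We define the event horizon as the boundary of the set of events from which future-directed causal curves reach arbitrarily large $r$. For $\lambda<1$, introduce

$$
m=\frac{M}{1-\lambda},\qquad j=a\sqrt{1-\lambda},\qquad \gamma^2=\frac{1+\ell}{1-\lambda},\qquad \Delta_\lambda=\Delta-\frac{2\lambda m(r^2+a^2)}{r}.
\tag{20}
$$

Assume first that $0<\lambda<1$. The function $r\Delta/(r^2+a^2)$ increases from zero on $r\ge r_+$. Therefore $\Delta_\lambda$ has exactly one zero $r_e>r_+$, and this zero is simple.

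*Causality.* The function $v-r$ has a timelike gradient in the Kerr metric, of squared norm $-1-2Mr/\Sigma$. By Eq. (4), its gradient is also timelike for $g$. There are thus no closed causal curves.

*Trapping.* Equation (4) gives $g^{rr}=(\Delta\Sigma-\mu P^2)/\Sigma^2$, which is negative in a neighbourhood of $r=r_+$. Every causal vector of $g$ is causal for $\hat g$, so future-directed curves cross the spheres in this neighbourhood only inward.

*Escape.* The vector $\zeta=\partial_v+(2Mar/\mathbb A)\partial_\phi$ has squared norm $\lambda-\Delta\Sigma/\mathbb A$. By Eq. (6),

$$
\Delta\Sigma-\lambda\mathbb A\ge(1-\lambda)r^2\Delta_\lambda\qquad(r\ge r_+).
$$

So $\zeta$ is timelike for $r>r_e$. On any compact range of such radii, $\zeta+\epsilon\,\partial_r$ is timelike for small $\epsilon>0$. Every event with $r>r_e$ can therefore send a signal to infinity.

*Asymptotics.* At large $r$, the $(v,r)$ block of $g$ tends to a constant matrix with $g_{vv}=-(1-\lambda)$ and determinant $-(1+\ell)$. With a suitable time $t=\sqrt{1-\lambda}\,v+f_1(r)$, the metric approaches the cone $-dt^2+\gamma^2dr^2+r^2d\Omega^2$. For $a=0$, the same determinant gives exactly

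$$
ds^2=-\Big(1-\frac{2m}{r}\Big)dt^2+\frac{\gamma^2dr^2}{1-2m/r}+r^2d\Omega^2 .
\tag{21}
$$

This is the static metric of Ref. [8], with $1+\ell$ replaced by $\gamma^2$.

We have proved the following.

**Theorem 1.** *Let $|a|\le M$, $\sigma>-1$ and $\tau_0<\pi/2$. For every $0<\lambda<1$, Eqs. (3), (9), (12) and (13) define an exact solution of the theory with $\xi>0$ and $\ell=\lambda\sigma$. Both $g$ and $B$ are stationary, axisymmetric and analytic on $r\ge r_0$, including the axis, for some $r_0<r_+$. The spacetime has no closed causal curves, and its future event horizon lies in $r_+<r\le r_e$.*

*The condition $\tau_0<\pi/2$ is necessary for a smooth solution of Eq. (9) on $r\geq r_+$ that is radial at infinity. It holds for all $|a|\le M$ if $\sigma\le3$, and for all $\sigma$ if $|a|\le0.9M$.*

In particular, for a spacelike vacuum value with $0<\ell<3$, any $\lambda\in[\ell/3,1)$ gives a regular black hole for every Kerr spin. The constant $\lambda$ is a hair parameter, since $\xi B_v^2=\lambda(1+\ell)$.

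### D. Analytic event horizons and negative coupling

Theorem 1 places the horizon inside the region where the fields are analytic, but it does not give the shape of the horizon. We can determine the shape by posing the data for $w$ on the horizon instead of at infinity. This also covers $\xi<0$.

Fix $|a|<M$ and $\sigma>-1$ with $\tau_0<\pi/2$, and take $r_-<r_0<r_+$. Let $p_+(\theta)$ be the function $p$ of Eq. (12) at $r=r_+$, and define

$$
Q(\theta)=p_+(\theta)+\frac{a^2(r_+^2+a^2)\sin2\theta}{(r_+-r_-)(r_+^2+a^2\cos^2\theta)} .
\tag{22}
$$

Let $r_H(\theta)$ be the root near $r_+$ of the equation, polynomial in $r$,

$$
\Delta\,(\Sigma+\lambda Q^2)=\lambda\,\mathbb A .
\tag{23}
$$

Because $r_+$ is a simple zero of $\Delta$, the implicit function theorem makes $r_H$ analytic in $(\lambda,\cos\theta)$ for small $|\lambda|$. On the surface $r=r_H(\theta)$, put

$$
Z=\frac{\mathbb A}{\Sigma+\lambda Q^2},\qquad Y=\sqrt{(1+\ell)\Sigma Z},\qquad \nu=\frac{r_H'}{\Delta}.
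$$

Here $\Delta=\lambda Z$ and $r_H'=O(\lambda)$, so $\nu$ is analytic at $\lambda=0$. We prescribe on this surface

$$
p=\frac{Q-\nu Y}{\sqrt{1+\nu^2\Delta}},\qquad P=\frac{Y+\nu\Delta Q}{\sqrt{1+\nu^2\Delta}} .
\tag{24}
$$

These data satisfy two identities:

$$
P^2+\Delta p^2=Y^2+\Delta Q^2=\mathbb A+\sigma\Delta\Sigma,\qquad P-r_H'p=Y\sqrt{1+\nu^2\Delta}.
\tag{25}
$$

The first is the relation between $P$ and $p$ in Eq. (8). The second shows that the surface is non-characteristic. The values of $w$ on it follow by integrating $(p+r_H'\,\partial_rw)\,d\theta$. The data are analytic at the poles, because $Q$ and $\nu$ are each $\sin\theta$ times an analytic function of $\cos\theta$.

*Global existence.* At $\lambda=0$ we have $r_H=r_+$ and $Y=r_+^2+a^2$. Expanding Eq. (23) to first order in $\lambda$ gives

$$
\nu|_{\lambda=0}=\frac{a^2\sin2\theta}{(r_+-r_-)(r_+^2+a^2\cos^2\theta)} .
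$$

Hence $p=p_+$ at $\lambda=0$, and the characteristics are those of Section II A. The characteristics of Eq. (10) depend analytically on their data throughout the compact interval $0\le x\le1/r_0$. At $\lambda=0$ they project diffeomorphically onto every sphere, so they also do for small $|\lambda|$. This gives an analytic $w$ on all of $r\ge r_0$, even under reflection in the equator. Since $\bar w$ is analytic at $x=0$, the metric tends to the same cone as before.

*The horizon.* Put $F=r-r_H(\theta)$. Equation (4) gives

$$
\Sigma^2g^{-1}(dF,dF)=\Sigma(\Delta+r_H'^2)-\mu\,(P-r_H'p)^2 .
\tag{26}
$$

On $F=0$, both terms equal $\lambda\Sigma Z(1+\nu^2\Delta)$, by Eq. (25). The surface is therefore null.

Moreover, $g^{-1}(dF,dF)=\Delta/\Sigma+O(\lambda)$ uniformly on $r\ge r_0$, and its radial derivative is positive near $r_+$. For small $|\lambda|$ it thus has the sign of $F$ everywhere. The gradient of $v-r$ also stays timelike, since $U(v-r)$ is bounded.

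On $F\le0$, the vector $\nabla F$ is causal. It is future directed, as it is at $\lambda=0$. No future-directed causal curve can therefore leave this region.

On $F>0$, the level sets of $F$ are timelike, so at each point some future timelike vector increases $F$. A partition of unity gives a stationary field of such vectors. Along its flow, $F$ grows at a rate bounded below on each compact range of $F$. Its integral curves thus reach arbitrarily large $r$. This proves the following.

**Theorem 2.** *Let $|a|<M$, $\sigma>-1$ and $\tau_0<\pi/2$. For all sufficiently small $\lambda\neq0$, of either sign, the theory with $\ell=\lambda\sigma$ and $\xi\lambda>0$ has an exact solution that is analytic on $r\ge r_0$, including the axis. It has no closed causal curves. Its future event horizon is the analytic null hypersurface $r=r_H(\theta)$ given by Eqs. (22) and (23).*

*The horizon is not a Killing horizon.* Let $a\lambda\ne0$, and suppose that $\partial_v+\Omega\,\partial_\phi$, with constant $\Omega$, were normal to the horizon of either family. Orthogonality to $\partial_\phi$ gives $\Omega=2Mar/\mathbb A$, and the null condition gives $\Delta\Sigma=\lambda\mathbb A$. With Eq. (6), these imply

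$$
\Omega=\frac{(1-\lambda)a}{r^2+a^2}.
$$

So $r$ is constant on the horizon, and then so is $\mathbb A$. By Eq. (6) this requires $\Delta=0$, which contradicts $\Delta\Sigma=\lambda\mathbb A\neq0$.

The argument holds for every $w$, so this feature is unavoidable for a Kerr seed with $B_v\ne0$. It also shows that the bifurcation-surface theorem of Ref. [14] does not apply to these solutions. Non-Killing horizons in other geometries are discussed in Refs. [19, 22].

## III. Strong Gravitational Lensing

We take light to follow null geodesics of $g$, and we consider the equatorial plane. In both families this plane is totally geodesic and $p=0$ on it. The results below therefore hold for both. For small negative $\lambda$, the symbol $r_e$ denotes the zero of $\Delta_\lambda$ near $r_+$.

The induced Kerr metric has determinant $-r^2$, so that of $g$ has determinant $-(1+\ell)r^2$. For $r>r_e$, we remove the cross terms with $dr$ by setting $t=\sqrt{1-\lambda}\,v+f_1(r)$ and $\varphi=\phi+f_2(r)$. The shift $f_2$ has a finite limit at infinity and does not affect the deflection. The determinant then fixes the radial coefficient:

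$$
ds^2=-A\,dt^2-\frac{4mj}{r}\,dt\,d\varphi+C\,d\varphi^2+\frac{\gamma^2r^2}{\Delta_\lambda}dr^2,
\tag{27}
$$

$$
A=1-\frac{2m}{r},\qquad C=r^2+a^2+\frac{2mj^2}{r},\qquad AC+\frac{4m^2j^2}{r^2}=\Delta_\lambda .
$$

Thus $m$ and $j$ are the mass and spin parameter seen by distant orbits. The $(t,\varphi)$ block has the same form as in the disformal Kerr metric [19], for which $\gamma=1$.

A photon with unit energy and impact parameter $u$ obeys

$$
\dot\varphi=\frac{Au+2mj/r}{\Delta_\lambda},\qquad \gamma^2r^3\dot r^2=\mathcal R\equiv r^3-(u^2-a^2)r+2m(u-j)^2 .
\tag{28}
$$

We take $u>0$, so that $a>0$ describes prograde rays and $a<0$ retrograde rays. The potential factorises as

$$
\mathcal R=rC(1-u\Omega_+)(1-u\Omega_-),\qquad \Omega_\pm=\frac{2mj/r\pm\sqrt{\Delta_\lambda}}{C}.
$$

The function $\Omega_+$ rises from $r_e$ with infinite slope and tends to zero from above at infinity. It therefore has a positive maximum at some $r_m>r_e$. Put $u_m=1/\Omega_+(r_m)$.

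Rays with $u>u_m$ turn back outside $r_m$. Rays with $u<u_m$ are captured, because $\mathcal R$ is also positive wherever $\Delta_\lambda<0$. At $u=u_m$ the cubic has a double root, so $\mathcal R=(r-r_m)^2(r+2r_m)$. Comparing coefficients gives

$$
r_m^3-3mr_m^2+2j\sqrt{mr_m^3}=\lambda ma^2,\qquad u_m=j+\sqrt{r_m^3/m}.
\tag{29}
$$

Here $r_m$ is the largest root. Indeed, for $u>u_m$ the cubic changes sign on $r>0$, so it has no positive double root.

The deflection angle of a ray with turning point $r_t$ is

$$
\alpha_D=-\pi+2\gamma\int_{r_t}^\infty\frac{f(r)\,dr}{r^2\sqrt{q(r)}},\qquad f=\frac{r^2(Au+2mj/r)}{\Delta_\lambda},\qquad q=\frac{\mathcal R}{r^3}.
\tag{30}
$$

We separate its divergent part following Bozza [3, 4]. Write $\Delta_m=\Delta_\lambda(r_m)$ and $z=r_m/r$. At the critical orbit, $Au_m+2mj/r_m=\sqrt{\Delta_m}$, so $f(r_m)=r_m^2/\sqrt{\Delta_m}$. At $u=u_m$ we have $q=(1-z)^2(1+2z)$. Near $z=1$ and $u=u_m$,

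$$
q\simeq3(1-z)^2-\varepsilon,\qquad \varepsilon=\frac{2\sqrt{\Delta_m}}{r_m^2}(u-u_m).
$$

This quadratic contributes $\bar a\ln(12/\varepsilon)$ to Eq. (30), and the remainder converges as $\varepsilon\to0$. We obtain

$$
\alpha_D=-\bar a\ln\Big(\frac{u}{u_m}-1\Big)+\bar b+o(1),\qquad \bar a=\frac{\gamma\,r_m}{\sqrt{3\Delta_m}},
\tag{31}
$$

$$
\bar b=-\pi+\bar a\ln\frac{6r_m^2}{u_m\sqrt{\Delta_m}}+2\bar a\int_0^1\left[\frac{\sqrt3\,f(r_m/z)}{\sqrt{1+2z}\,f(r_m)}-1\right]\frac{dz}{1-z},
\tag{32}
$$

with $f$ evaluated at $u=u_m$. The last integral is elementary, since its integrand becomes rational in the variable $\sqrt{1+2z}$. These coefficients are exact in $a$, $\ell$ and $\lambda$. For $a=0$ they reduce to $\bar a=\gamma$ and $\bar b=-\pi+\gamma\ln[216(7-4\sqrt3)]$.

### A. Lensing Observables

Let the observer be at rest at a large areal radius $D_{OL}$, with a distant source directly behind the lens. A ray arrives at the angle $u/D_{OL}$, and the $n$th relativistic image has $\alpha_D=2\pi n$. Each extra loop near the photon orbit takes the time $2\pi/\Omega_+(r_m)$. In the strong deflection limit [3, 5], the limiting image position, the separation of the first image from it, and the delay between the first two images are therefore

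$$
\theta_\infty=\frac{u_m}{D_{OL}},\qquad s\simeq\theta_\infty\exp\frac{\bar b-2\pi}{\bar a},\qquad \Delta T_{2,1}\simeq2\pi u_m .
\tag{33}
$$

The factor $\gamma$ enters $s$, but not $\theta_\infty$ or $\Delta T_{2,1}$.

To compare with a Kerr hole of the same $m$ and $j$, note that $a^2-j^2=\lambda a^2$. At the critical orbit, $\partial\mathcal R/\partial(a^2)=r_m$ and $\partial\mathcal R/\partial u=-2r_m\sqrt{\Delta_m}$. For fixed $|j|<m$, this gives

$$
u_m=u_m^{\rm Kerr}+\frac{\lambda j^2}{2\sqrt{\Delta_m}}+O(\lambda^2).
\tag{34}
$$

### B. Consequences for Sgr A* and M87*

For an equatorial observer, the width of the shadow along the equator is the sum of the prograde and retrograde values of $\theta_\infty$. By Eq. (34), a small positive $\lambda$ widens it and a small negative $\lambda$ narrows it. The effect is weak even for rapid rotation. At $j=0.9m$, the Kerr photon orbits have radii $1.558m$ and $3.910m$, and the width is approximately $9.68\,(1+0.13\lambda)\,m/D_{OL}$.

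Without rotation, $\theta_\infty=3\sqrt3\,m/D_{OL}$ for every $\ell$. The static values in Ref. [9] carry an extra factor $\sqrt{1+\ell}$, because the impact parameter there refers to a time coordinate that is not normalised at infinity. That factor is absent when $D_{OL}$ is the angular diameter distance of the hole. The intervals for $\ell$ inferred in Ref. [9] from the EHT diameters of Sgr A* and M87* therefore do not carry over to the present solutions.

## IV. Weak Gravitational Lensing

Put $\delta=a^2-j^2=\lambda a^2$. By Eq. (30), $(\alpha_D+\pi)/\gamma$ depends only on $m/u$, $j/u$ and $\delta/u^2$. For $\delta=0$ it is the Kerr function, whose expansion is known [23, 24]. For $m=0$ it equals $\pi$. Through order $u^{-3}$, the only new term is thus proportional to $m\delta/u^3$, and we may compute it at $j=0$.

With $j=0$ and $\varrho^2=r^2+\delta$, the metric (27) becomes

$$
ds^2=-A\,dt^2+\frac{\gamma^2d\varrho^2}{A}+\varrho^2d\varphi^2,\qquad A=1-\frac{2m}{\varrho}-\frac{m\delta}{\varrho^3}+\cdots .
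$$

In the variable $\varphi/\gamma$, the last term adds $\frac52m\delta\,\varrho^{-4}$ to the right side of the Binet equation for $1/\varrho$. Its first-order contribution to the swept angle is

$$
\frac{5m\delta}{2u^3}\int_0^\pi\sin^5y\,dy=\frac{8m\delta}{3u^3}.
$$

Adding the Kerr terms, we find

$$
\alpha_D=(\gamma-1)\pi+\gamma\left[\frac{4m}{u}+\frac{\frac{15\pi}{4}m^2-4mj}{u^2}+\frac{\frac{128}{3}m^3-10\pi m^2j+4mj^2+\frac83\lambda ma^2}{u^3}\right]+O(u^{-4}).
\tag{35}
$$

The successive coefficients determine $\gamma$, $m$, $j$ and $\lambda a^2$. If $a\ne0$, we then recover

$$
a^2=j^2+\lambda a^2,\qquad \lambda=1-\frac{j^2}{a^2},\qquad \ell=\gamma^2(1-\lambda)-1 .
$$

The equatorial deflection law of a rotating hole thus separates the theory parameter $\ell$ from the hair $\lambda$. That of a static hole fixes only the combination $\gamma$.

### A. The size of the Einstein ring

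Place the source at areal radius $D_{LS}$ directly behind the lens, and put $D_{OS}=D_{OL}+D_{LS}$. To leading order in $m/u$ and in $u$ divided by these distances, the ray sweeps the angle

$$
\gamma\left(\pi+\frac{4m}{u}-\frac{u}{D_{OL}}-\frac{u}{D_{LS}}\right).
$$

Setting this equal to $\pi$ gives the ring radius

$$
\theta_E=\theta_c+\sqrt{\theta_c^2+\frac{4mD_{LS}}{D_{OL}D_{OS}}},\qquad \theta_c=\frac\pi2\Big(1-\frac1\gamma\Big)\frac{D_{LS}}{D_{OS}} .
\tag{36}
$$

An Einstein ring therefore constrains $\gamma$. For a spacelike field, $\ell$ and $\lambda$ have the same sign, so

$$
|\ell|+|\lambda|=(1-\lambda)\,|\gamma^2-1| .
$$

A single bound on the conical factor then limits both parameters. A bound at the level $10^{-6}$, like that reported in Ref. [9], would confine the fractional change in the shadow width at $j=0.9m$ to about $10^{-7}$.

## V. Conclusions

Bumblebee gravity has exact rotating black holes with a spacelike vacuum value whose metric and vector field are regular on the axis and across the future event horizon. This settles the future-horizon case left open in Ref. [14]. The solutions of Theorem 1 are non-perturbative in $\ell$, include extremal Kerr seeds, and come with a sharp caustic criterion. Those of Theorem 2 allow either sign of a small coupling and have an explicit analytic horizon.

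These spacetimes allow the lensing analysis of Ref. [9] to be carried out on solutions of the field equations, with different conclusions. Lorentz violation enters mainly through the factor $\gamma$, which affects the image separation and the Einstein ring. The limiting image position and the time delay change only through the combination $\lambda a^2$.

Our results have several limits. We have not continued the solutions into the deep interior or studied their stability. For the first family, we have not established that the horizon is a smooth surface, although the fields are analytic around it. We have not fitted observational data, and the full shadow and the magnifications require off-equatorial rays, which we have not treated. Whether a Ricci-flat seed other than Kerr can give a rotating Killing horizon with a smooth Bumblebee field remains open.
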